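\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\pinf}{\partial_\infty}
\newcommand{\bM}{\bar M}
\newcommand{\tg}{\tilde g}
\newcommand{\td}{\tilde d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hess}{Hess}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\title[Pointwise pinching alone]{Minimal graphs, convexity at infinity and the Martin boundary under pointwise pinching alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minimal graph equation, Dirichlet problem, Hadamard manifold, pinching, Martin boundary.}
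\subjclass[2020]{Primary 58J32; Secondary 53C21, 31C35}

\begin{document}

\begin{abstract}
Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge3$ whose sectional curvatures satisfy
$$\abs{K(P)}\le C_K\abs{K(P')}$$
for any two planes $P,P'$ at the same point. Nothing is assumed about the size of the curvature. We prove that, unless $M$ is the Euclidean space, the asymptotic Dirichlet problem for the minimal graph equation is solvable for all continuous data, $M$ is convex at infinity, and its Martin boundary is the sphere at infinity. The main step is to show that a conformal change turns $M$ into a Gromov hyperbolic manifold of bounded geometry with the same boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns entire solutions of the minimal graph equation
\begin{equation}\label{mingraph}
\dv\frac{\nabla u}{\sqrt{1+\abs{\nabla u}^2}}=0
\end{equation}
and the geometry at infinity that governs them. The underlying space is a Cartan-Hadamard manifold $M$, that is, a complete simply connected Riemannian manifold with sectional curvature $K\le0$. The asymptote classes of geodesic rays form the sphere at infinity $\pinf M$, and $\bM=M\cup\pinf M$ is a closed ball in the cone topology \cite{EO}. We fix $o\in M$ and write $r=d(o,\cdot)$.

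The \emph{asymptotic Dirichlet problem} for an equation asks whether each $f\in C(\pinf M)$ is the boundary value of a unique solution $u\in C(\bM)$. Two other questions have accompanied it from the start. One is whether $M$ is \emph{convex at infinity}. By this we mean that, for every closed set $A\subset\pinf M$, the convex hull of the rays from $o$ to $A$ accumulates at infinity only on $A$. Choi \cite{Choi} showed how such convex sets give barriers. The other is whether $\bM$ is the Martin compactification, so that positive harmonic functions correspond to measures on $\pinf M$. Under two-sided curvature bounds the answers are classical.

\begin{theo}\cite{And,Sul,AS}\label{classical}
If $-b^2\le K\le-a^2<0$, then $M$ is convex at infinity, the as\-ymp\-totic Dirichlet problem for the Laplacian is solvable, and $\bM$ is the Martin compactification of $M$.
\end{theo}

The two bounds have since been replaced by functions of $r$. See \cite{Bor1,Hsu,Ji} for the Laplacian, \cite{HV} for the $p$-Laplacian, and \cite{RT,CHR1,CHR2,CHR3} for equation \eqref{mingraph} and for convexity at infinity. For surfaces an upper bound suffices \cite{Neel}. In higher dimensions the bound $K\le-1$ alone does not, by examples of Ancona \cite{Anc94} and Borb\'ely \cite{Bor2}; Holopainen and Ripoll \cite{HR} treated \eqref{mingraph} on the latter.

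Cheng \cite{Cheng} discovered that, for the Laplacian, the lower bound can be traded for a comparison between curvatures at the same point. V\"ah\"akangas \cite{Vah} extended this to $\mathcal A$-harmonic functions. For minimal graphs Casteras, Heinonen and Holopainen proved the following.

\begin{theo}\cite{CHH}\label{chh}
Suppose that, outside a compact set,
$$K(P)\le-\frac{\phi(\phi-1)}{r^2}\quad\text{and}\quad\abs{K(P)}\le C_K\abs{K(P')}$$
for all planes $P,P'\subset T_xM$ containing $\nabla r$. If $\phi>1$ and $n=\dim M>4/\phi+1$, then the asymptotic Dirichlet problem for \eqref{mingraph} is solvable.
\end{theo}

These results on pinching rest on integral estimates. Each needs a second hypothesis, an upper curvature bound or a spectral gap, and they give no information on convex sets or on the Martin boundary. We show that pinching of all planes,
\begin{equation}\label{pinch}
\abs{K(P)}\le C_K\abs{K(P')}\quad\text{for all $x\in M$ and all planes }P,P'\subset T_xM,
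\end{equation}
yields by itself every conclusion of Theorem \ref{classical}.

\begin{theo}\label{main}
Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge3$ satisfying \eqref{pinch}. If $M$ is not isometric to $\Rn$, then
\begin{enumerate}
\item[(a)] the asymptotic Dirichlet problem is uniquely solvable for every $f\in C(\pinf M)$, both for the minimal graph equation and for the $p$-Laplace equation with $1<p<n$;
\item[(b)] $M$ is convex at infinity;
\item[(c)] $\bM$ is the Martin compactification of $M$, and every point of $\pinf M$ is minimal.
\end{enumerate}
\end{theo}

In particular, $\Rn$ is the only manifold in this class on which all bounded harmonic functions, or all bounded entire minimal graphs, are constant. We deduce Theorem \ref{main} from a structure theorem.

\begin{theo}\label{structure}
Under the assumptions of Theorem \ref{main} there is a smooth function $\ell>0$ on $(M,g)$ with $\abs{\nabla\ell}\le1$ such that
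\begin{enumerate}
\item[(i)] each ball $B(x,\ell(x))$ admits a smooth $2$-bi-Lipschitz embedding into $\Rn$;
\item[(ii)] the metric $\tg=\ell^{-2}g$ is complete and Gromov hyperbolic, and the geodesics of $g$ are quasigeodesics of $\tg$;
\item[(iii)] the identity extends to a homeomorphism of $\bM$ onto the Gromov compactification of $(M,\tg)$;
\item[(iv)] $\int_M\ell^{-2}\varphi^2\le C\int_M\abs{\nabla\varphi}^2$ for all $\varphi\in C_0^\infty(M)$.
\end{enumerate}
The constants in {\rm(ii)} and {\rm(iv)} depend only on $n$ and $C_K$.
\end{theo}

We comment on the hypotheses. If $K<0$ everywhere, it suffices to assume \eqref{pinch} outside a compact set. For a model $dr^2+f(r)^2g_{\mathbb S^{n-1}}$, condition \eqref{pinch} says that $q=ff''/(f'^2-1)$ stays between two positive constants. Where $q$ is constant, $\abs K$ is proportional to $f^{2(q-1)}$. By switching $q$ between $1/2$ and $2$ one obtains manifolds whose curvature is as large as we please on some spheres and of order $r^{-2}$ on others. Small values of $q$ give $p$-parabolic manifolds for any prescribed $p>n$, so such exponents cannot be admitted in (a).

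Theorem \ref{main} does not contain Theorem \ref{chh}, where only radial planes are compared. That weaker condition cannot suffice alone, since it holds on every model, including those with $f$ affine at infinity. The restriction $n\ge3$ is also necessary, because \eqref{pinch} is vacuous for surfaces.

The paper is arranged as follows. Section 2 collects preliminaries, among them a variant of Cheng's comparison of Jacobi fields. In Section 3 we show that a limit of pinched manifolds which contains one flat triangle is Euclidean, and we deduce Theorem \ref{structure}. The metric $\tg$ is modelled on the quasihyperbolic metric (cf.\ \cite{BHK}), and the distance coordinates used there are standard in Alexandrov geometry (cf.\ \cite{LN}). Section 4 contains the proof of Theorem \ref{main}. The idea of cutting caps off convex sets is Anderson's \cite{And}. We build the caps from a smoothed minimum of distance functions, which requires no lower curvature bound. Part (c) rests on Ancona's potential theory.

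\section{Preliminaries}

\subsection{Cartan-Hadamard manifolds}
Throughout, $n\ge3$. We write $d_a=d(a,\cdot)$ and $\log_z=\exp_z^{-1}$, and $[x,y]$ is the geodesic segment from $x$ to $y$. The map $\log_z\colon M\to T_zM$ is $1$-Lipschitz, and the angles of a geodesic triangle are at most its Euclidean comparison angles. The distance function satisfies
\begin{equation}\label{hess}
\Hess d_a\ge\frac{g-\nabla d_a\otimes\nabla d_a}{d_a}.
\end{equation}
Our reference for CAT(0) spaces is \cite{BH}. A \emph{flat triangle} or \emph{flat disc} in such a space is a subset isometric to a non-degenerate solid triangle or to a closed disc in $\R^2$.

\subsection{Jacobi equation}
For $a\in M$ let $E_a=\Hess(d_a^2/2)-\mathrm{Id}$, regarded as a symmetric endomorphism. It is non-negative, and it vanishes identically in $\Rn$. The next lemma is the only place where \eqref{pinch} is used directly; compare \cite[Lemma 3.2]{Cheng}.

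\begin{lem}\label{riccati}
Assume \eqref{pinch}. At every point $z\ne a$ we have $E_a(\log_za)=0$ and
$$\ang{E_av,v}\ge C_K^{-1}\norm{E_a}\abs v^2\quad\text{for all }v\perp\log_za.$$
\end{lem}

\begin{proof}
The first claim is clear. Let $\gamma$ be the unit speed geodesic from $a$ through $z$, and let $k(t)$ be the minimum of $\abs K$ at $\gamma(t)$. For $c\ge1$ solve $f_c''=ckf_c$ with $f_c(0)=0$, $f_c'(0)=1$, and put $y_c=f_c'/f_c-1/t\ge0$. By the Hessian comparison theorem, the eigenvalues of $E_a$ on $\dot\gamma(t)^\perp$ lie between $ty_1$ and $ty_{C_K}$. Since $y_c'+y_c^2+2y_c/t=ck$, the function $w=t^2(y_{C_K}-C_Ky_1)$ satisfies $w(0)=0$ and
$$w'=t^2(C_Ky_1^2-y_{C_K}^2)\le-(y_{C_K}+C_Ky_1)w.$$
Hence $w\le0$.
\end{proof}

\subsection{Limit spaces}
A \emph{limit space} $X$ is the ultralimit of a sequence $(M_i,x_i)$ of pointed $n$-dimensional Cartan-Hadamard manifolds that satisfy \eqref{pinch} with a common constant $C_K$. Note that \eqref{pinch} is invariant under scaling. Limits in $i$, and the phrase ``almost all $i$'', refer to a fixed non-principal ultrafilter. The space $X$ is complete and CAT(0). We shall use the elementary fact that, if convex functions $h_i$ converge to $h$ and $h$ is differentiable at $t$, then $h_i'(t)\to h'(t)$.

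Let $(m_i)$ represent a point $m\in X$, and identify each $T_{m_i}M_i$ isometrically with $\Rn$. The maps $\log_{m_i}$ induce a $1$-Lipschitz surjection
$$\pi\colon X\to\Rn,\qquad\abs{\pi y}=d(m,y),$$
which we call the \emph{projection based at} $(m_i)$. Points $y,y'\in X$ are \emph{matched} if $\abs{\pi y-\pi y'}=d(y,y')$. A set is \emph{rigid} if any two of its points are matched. Every point is matched with $m$.

\begin{lem}\label{rigid}
If $S\subset X$ is rigid, then $\conv S$ is rigid and $\pi(\conv S)=\conv\pi(S)$.
\end{lem}

\begin{proof}
Let $y,y',w\in S$ and $z\in[y,y']$. Being $1$-Lipschitz, $\pi$ maps $[y,y']$ isometrically onto a segment. Since $(\pi y,\pi y',\pi w)$ is a comparison triangle, the CAT(0) inequality gives $d(z,w)\le\abs{\pi z-\pi w}$. Thus $S\cup\{z\}$ is rigid. Any two points of $\conv S$ are reached in finitely many such steps.
\end{proof}

\subsection{Gromov hyperbolic spaces}
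We need the following criterion of Bowditch. It is stated for graphs in \cite{Bow}; one applies it to the graph whose vertices are the points of $Y$ and whose edges join points at distance at most $1/3$.

\begin{lem}\cite[Proposition 3.1]{Bow}\label{guess}
Let $Y$ be a geodesic space with a path $\sigma_{xy}$ from $x$ to $y$ for each pair of points. Suppose that $\sigma_{xy}$ has diameter at most $h$ when $d(x,y)\le1/3$, and that $\sigma_{xy}$ always lies in the $h$-neighborhood of $\sigma_{xz}\cup\sigma_{zy}$. Then there is $\delta=\delta(h)$ such that $Y$ is $\delta$-hyperbolic and each $\sigma_{xy}$ is within Hausdorff distance $\delta$ of any geodesic from $x$ to $y$.
\end{lem}

The boundary of a proper hyperbolic space carries a \emph{visual metric} $d_\infty$. It induces the topology and is comparable to $e^{-a(\xi|\xi')_o}$ for some $a>0$, where $(\cdot|\cdot)_o$ is the Gromov product \cite[III.H.3]{BH}. We also use Ancona's theorem in the following form.

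\begin{theo}\cite{Anc87}, \cite[Chapter V]{Anc90}\label{ancona}
Let $N$ be a complete Gromov hyperbolic Riemannian manifold whose balls of some fixed radius admit uniformly bi-Lipschitz charts. Let $L=\Delta_N+\ang{b,\nabla\,\cdot\,}$ with $b$ bounded, and suppose that $L+\ve$ has a positive supersolution for some $\ve>0$. Then the Martin compactification of $L$ is the Gromov compactification of $N$, and all boundary points are minimal.
\end{theo}

\subsection{Minimal graph equation}\label{equations}
We treat \eqref{mingraph} together with the $p$-Laplace equation $\dv(\abs{\nabla u}^{p-2}\nabla u)=0$, $1<p<n$. Both obey the comparison principle and are invariant under $u\mapsto c\pm u$. Both are solvable on geodesic balls of $M$ with continuous boundary values, and a uniformly bounded sequence of solutions subconverges locally uniformly to a solution. See \cite{Spr} and \cite[Section 3]{CHH} for \eqref{mingraph}, and \cite{HKM} for the $p$-Laplacian.

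A smooth function $v$ without critical points is a supersolution if
\begin{equation}\label{super}
\Delta v+(\mu-1)\Hess v(\nu,\nu)\le0,\qquad\nu=\nabla v/\abs{\nabla v},
\end{equation}
where $\mu=(1+\abs{\nabla v}^2)^{-1}$ or $\mu=p-1$, respectively. In either case $0\le\mu\le\mu_0$ for a constant $\mu_0<n-1$.

\section{Geometry of pointwise pinched manifolds}

\subsection{Flat triangles}
We begin with the observation that flatness spreads from a triangle to a neighborhood of its interior.

\begin{lem}\label{spread}
Let $\pi$ be the projection based at $(m_i)$, and let $a,b\in X$ be matched, with $\pi a$ and $\pi b$ linearly independent. Let $\xi_0=\alpha\,\pi a+\beta\,\pi b$, where $\alpha,\beta>0$ and $\alpha+\beta<1$. There is $\delta>0$, depending only on $C_K,\pi a,\pi b$ and $\xi_0$, such that every $y\in X$ with $\abs{\pi y-\xi_0}<\delta$ is matched with $a$.
\end{lem}

\begin{proof}
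For $t\in[0,1]$ the vectors $\bar V(t)=\pi a-t\xi_0$ and $\bar W(t)=\pi b-t\xi_0$ are linearly independent, and
$$\xi_0=\alpha_t\bar V(t)+\beta_t\bar W(t),\qquad(\alpha_t,\beta_t)=\frac{(\alpha,\beta)}{1-(\alpha+\beta)t}.$$
Let $V,W,\xi$ be within $2\delta$ of $\bar V(t),\bar W(t),\xi_0$. Then $\xi=\alpha_tV+\beta_tW+w$ with $\abs w\le C\delta$. Suppose that $E$ is symmetric, $EV=0$, and $E\ge C_K^{-1}\norm E$ on $V^\perp$. If $W^\perp$ is the component of $W$ orthogonal to $V$, then
\begin{equation}\label{cone}
\ang{EW,\xi}=\beta_t\ang{EW,W}+\ang{EW,w}\ge\norm E\Big(\frac{\beta\abs{W^\perp}^2}{C_K}-C\delta\abs W\Big)\ge c\norm E.
\end{equation}
The last inequality holds with some $c>0$ independent of $t$, once $\delta$ is small. We fix $\delta$ so that \eqref{cone} also holds with the roles of $V$ and $W$ exchanged.

Let $a_i,b_i,y_i$ represent $a,b,y$, and put $\xi_i=\log_{m_i}y_i$ and $\sigma_i(t)=\exp_{m_i}(t\xi_i)$. By parallel transport along $\sigma_i$ we regard
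$$V_i(t)=\log_{\sigma_i(t)}a_i,\qquad W_i(t)=\log_{\sigma_i(t)}b_i$$
as vectors in $\Rn$. They satisfy $V_i'=-\xi_i-E_{a_i}\xi_i$ and $W_i'=-\xi_i-E_{b_i}\xi_i$. Let $[0,t_i]\subset[0,1]$ be the maximal interval on which $V_i$ and $W_i$ are within $2\delta$ of $\bar V$ and $\bar W$. On this interval Lemma \ref{riccati} and \eqref{cone} give
$$\frac12\frac{d}{dt}\abs{V_i-W_i}^2=\ang{E_{a_i}W_i,\xi_i}+\ang{E_{b_i}V_i,\xi_i}\ge c\big(\norm{E_{a_i}}+\norm{E_{b_i}}\big).$$
Now $\abs{V_i-W_i}\le d(a_i,b_i)$ for all $t$, because $\log$ is $1$-Lipschitz. At $t=0$ equality holds in the limit, because $a$ and $b$ are matched. Therefore
$$\int_0^{t_i}\big(\norm{E_{a_i}}+\norm{E_{b_i}}\big)\,dt\to0.$$
It follows that $V_i(t)=\pi a-t\,\pi y+o(1)$ and $W_i(t)=\pi b-t\,\pi y+o(1)$ uniformly on $[0,t_i]$. Since $\abs{\pi y-\xi_0}<\delta$, this forces $t_i=1$ for almost all $i$. Hence $d(y,a)=\lim\abs{V_i(1)}=\abs{\pi a-\pi y}$.
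\end{proof}

\begin{prop}\label{flat}
A limit space that contains a flat triangle is isometric to $\Rn$.
\end{prop}

\begin{proof}
\emph{Step 1. There is $c_0=c_0(n,C_K)\in(0,1)$ such that, if $y_0$ is the center of a flat disc of radius $s$ in $X$, then $B(y_0,c_0s)$ is isometric to a ball in $\Rn$.}

We may assume $s=1$. Fix points $a',a,b$ of the disc such that $y_0$ is interior to the triangle $(m,a,b)$, where $m$ is the midpoint of $[a',a]$. Choose representatives $a_i',a_i,b_i$, let $m_i$ be the midpoint of $[a_i',a_i]$, and let $\pi$ be based at $(m_i)$. The convex functions $d(b_i,\cdot)$ on $[a_i',a_i]$ converge to a smooth function, so their derivatives at the midpoints converge as well. Thus the angle between $a_i$ and $b_i$ at $m_i$ tends to the corresponding angle in the disc, and $a,b$ are matched. By Lemma \ref{rigid}, $T_2=\conv\{m,a,b\}$ is rigid. Put $\xi_0=\pi y_0\ne0$.

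Suppose inductively that $2\le k\le n$ and that $T_k\ni m,y_0$ is a rigid convex set whose image is a $k$-dimensional polytope with $\xi_0$ in its relative interior. Choose $p_0,\dots,p_k\in T_k$ whose images avoid the line $\R\xi_0$ and span a $k$-simplex with $\xi_0$ in its relative interior. For small $\ve>0$ there are $q_j\in T_k$ with $\pi q_j=\xi_0+\ve(2\xi_0-\pi p_j)$, that is,
$$\xi_0=\frac{\ve\,\pi p_j+\pi q_j}{1+2\ve}.$$
Apply Lemma \ref{spread} to the pairs $p_j,q_j$. We obtain $\delta>0$ such that every $y$ with $\abs{\pi y-\xi_0}<\delta$ is matched with all $p_j$. By Lemma \ref{rigid}, such a point $y$ is matched with every point of $T_k'=\conv\{m,p_0,\dots,p_k\}$, and this set contains $y_0$.

If $k<n$, take a unit vector $e\perp\pi(T_k)$ and points $y^\pm$ with $\pi y^\pm=\xi_0\pm\delta e/2$. Then
$$d(y^+,y^-)\le d(y^+,y_0)+d(y_0,y^-)=\delta,$$
so $y^+$ and $y^-$ are matched. Hence $T_{k+1}=\conv(T_k'\cup\{y^+,y^-\})$ continues the induction.

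If $k=n$, decrease $\delta$ so that $B(\xi_0,\delta)\subset\pi(T_n')$. Each $y\in B(y_0,\delta)$ is then matched with the point of $T_n'$ that has the same image, and so it equals that point. Thus $\pi$ maps $B(y_0,\delta)$ isometrically onto $B(\xi_0,\delta)$. Up to an orthogonal map, all choices were made in $\Rn$ independently of $X$. Hence $\delta$ depends only on $n$ and $C_K$.

\emph{Step 2.} Call a point of $X$ \emph{regular} if it has a neighborhood isometric to an open subset of $\Rn$. An open ball consisting of regular points is isometric to a Euclidean ball. Indeed, it is a convex flat Riemannian manifold. The geodesics from its center extend up to the full radius because $X$ is complete, and they minimize because $X$ is CAT(0). So the exponential map is a bijective local isometry between convex sets.

By Step 1 there is a regular point $y_0$. Let $R$ be the supremum of the radii for which $B(y_0,R)$ consists of regular points, and suppose $R<\infty$. Then $\bar B(y_0,R)$ is a closed Euclidean ball. Let $d(y_0,z)=R$ and $s=c_0R/2$. Since $n\ge3$, this ball contains a flat disc of radius $s$ orthogonal to $[y_0,z]$, whose center is at distance
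$$R-\sqrt{R^2-s^2}\le s^2/R=c_0s/2$$
from $z$. By Step 1 all points of $B(z,c_0s/2)$ are regular. As $z$ is arbitrary, so are all points of $B(y_0,R+c_0s/2)$, a contradiction.
\end{proof}

\begin{lem}\label{chart}
Suppose that the limit space of $(M_i,x_i)$ is $\Rn$, and let $R>0$. Then for almost all $i$ the ball $B(x_i,R)$ admits a smooth $2$-bi-Lipschitz embedding into $\Rn$.
\end{lem}

\begin{proof}
Take the base point as the origin. For a large $L$ let $(a_i^j)$ represent $-Le_j$, and put $\Phi_i=(d(a_i^j,\cdot))_{j=1}^n$. Consider any sequence of pairs $y_i\ne y_i'$ in $B(x_i,R)$, and let $\sigma_i$ be the complete unit speed geodesic from $y_i=\sigma_i(0)$ through $y_i'$. The $\sigma_i$ converge to a line $y+tv$. The convex functions $d(a_i^j,\sigma_i(t))$ converge to $\abs{y+tv+Le_j}$, whose derivative on $[0,2R]$ is $v_j+O(R/L)$. Hence $\abs{\Phi_i(y_i)-\Phi_i(y_i')}/d(y_i,y_i')$ tends to $1+O(R/L)$. If $L/R$ is large, there is therefore no sequence of pairs violating the $2$-bi-Lipschitz condition for almost all $i$.
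\end{proof}

\subsection{The Euclidean radius}
From now on $M$ satisfies the assumptions of Theorem \ref{main}. Let $\ell_0(x)>0$ be the supremum of all $\rho$ such that $B(x,\rho)$ admits a smooth $2$-bi-Lipschitz embedding into $\Rn$.

\begin{lem}\label{finite}
The function $\ell_0$ is finite and $1$-Lipschitz.
\end{lem}

\begin{proof}
Clearly $\ell_0(y)\ge\ell_0(x)-d(x,y)$, so it suffices to exclude $\ell_0(o)=\infty$. For unit vectors $v,w\in T_oM$ the quotient $d(\exp tv,\exp tw)/t$ is non-decreasing in $t$, from $\abs{v-w}$ to a limit $\tau(v,w)$. If $\ell_0(o)=\infty$, a $t$-separated subset of $\partial B(o,t)$ has at most $9^n$ points. Hence $0<\tau(v,w)\le1$ for some $v,w$.

Let $X$ be the limit space of $(M,i^{-2}g,o)$. The two corresponding rays in $X$ are at distance $\tau(v,w)t$ at time $t$. So their angle equals the comparison angle, and they span flat triangles \cite[II.2.9]{BH}. By Proposition \ref{flat}, $X=\Rn$. The projection based at $o$ then maps the closed unit ball onto itself and is $1$-Lipschitz, so it is an isometry \cite[Theorem 1.6.15]{BBI}. Therefore $\tau(v,w)=\abs{v-w}$ for all $v,w$. Thus $\exp_o$ is an isometry, contrary to our assumption.
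\end{proof}

By smoothing $3\ell_0/4$ (see \cite{AFLR}) we obtain a smooth function $\ell$ with
$$\ell_0/2\le\ell<\ell_0,\qquad\abs{\nabla\ell}\le1.$$
The next lemma replaces an upper curvature bound at the scale $\ell$.

\begin{lem}\label{gain}
For each $\ve\in(0,1)$ there is $c=c(\ve,n,C_K)>0$ with the following property. Let $\sigma$ be a unit speed geodesic, $y=\sigma(0)$, $a\ne y$ and $h=d_a\circ\sigma$. If $\abs{h'(0)}\le1-\ve$, then
$$h'\big(\ve\ell(y)\big)\ge h'(0)+c.$$
\end{lem}

\begin{proof}
Otherwise there are $M_i,\sigma_i,a_i$ as in the statement, scaled so that $\ell(y_i)=1$, with $h_i'(\ve)-h_i'(0)\to0$. By \eqref{hess} we have $h_i''\ge(1-h_i'^2)/h_i$, so $h_i(0)>1$ for large $i$. Let $q_i=\sigma_i(\ve)$, and let $p_i\in[y_i,a_i]$ be at distance $1$ from $y_i$.

Write $\Sigma$ for the angle sum of a triangle. The angles of $(y_i,q_i,a_i)$ at $y_i$ and $q_i$ are $\arccos(-h_i'(0))$ and $\arccos h_i'(\ve)$, so $\Sigma(y_i,q_i,a_i)\to\pi$. Cutting along $[p_i,q_i]$ gives
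$$\Sigma(y_i,q_i,a_i)\le\Sigma(y_i,q_i,p_i)+\Sigma(p_i,q_i,a_i)-\pi\le\Sigma(y_i,q_i,p_i).$$
Hence each angle of $(y_i,q_i,p_i)$ differs from its comparison angle by $o(1)$.

In the limit space, the points $p$ and $q$ are therefore matched for the projection based at $(y_i)$. Their images are linearly independent because $\abs{h_i'(0)}\le1-\ve$. By Lemma \ref{rigid} the limit space contains a flat triangle. Proposition \ref{flat} and Lemma \ref{chart} now give $\ell_0(y_i)\ge3$ for almost all $i$, whereas $\ell_0(y_i)\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}
Part (i) holds since $\ell<\ell_0$. Let $\td$ be the distance of $\tg=\ell^{-2}g$. From $\abs{\nabla\ell}\le1$ we get
\begin{equation}\label{qh}
\td(x,y)\ge\log\Big(1+\frac{d(x,y)}{\ell(x)}\Big),\qquad\td(x,y)\ge\Big\lvert\log\frac{\ell(y)}{\ell(x)}\Big\rvert.
\end{equation}
Moreover, $[x,y]$ has $\tg$-length less than $1$ if $d(x,y)\le\ell(x)/2$, and this is the case if $\td(x,y)\le1/3$. In particular $\tg$ is complete. Segments $[x,y]$ will always be $g$-geodesics.

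\emph{Proof of {\rm(ii)}.} We record two consequences of Lemma \ref{gain}.

(A) \emph{Let $0<\ve\le1/2$, and let $h=d_a\circ\sigma$ for a unit speed geodesic $\sigma$. The part of $\sigma$ on which $\abs{h'}\le1-\ve$ has $\tg$-length at most $C(\ve,n,C_K)$.} This part is an interval since $h$ is convex. In it, each step of length $\ve\ell$ raises $h'$ by at least $c$, and each such step has $\tg$-length less than $1$.

(B) \emph{There is $\ve_0=\ve_0(n,C_K)>0$ such that, if $\abs{\nabla d_a+\nabla d_b}\le\ve_0$ at $y$, then $d(y,[a,b])\le\ell(y)/2$.} Let $\sigma$ run from $y$ to the nearest point of $[a,b]$, and suppose that its length exceeds $\ell(y)/2$. The functions $h_a=d_a\circ\sigma$ and $h_b=d_b\circ\sigma$ are convex with non-positive derivatives at the far end, so they are non-increasing. Since $h_a'(0)+h_b'(0)\ge-\ve_0$, we have $-\ve_0\le h_a'(0)\le0$. If $\ve_0$ is small, Lemma \ref{gain} with $\ve=1/2$ gives $h_a'(\ell(y)/2)>0$, a contradiction.

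Now let $a,b,w\in M$ be non-collinear. Let $\sigma$ parametrize $[a,b]$ starting at $a$, and put $h=d_w\circ\sigma$ and $\ve=\ve_0^2/2$. At interior points of $\sigma$,
$$\abs{\nabla d_a+\nabla d_w}^2=2+2h',\qquad\abs{\nabla d_b+\nabla d_w}^2=2-2h'.$$
By (B), the points where $h'\le-1+\ve$ are within $\td$-distance $1$ of $[a,w]$, and those where $h'\ge1-\ve$ are within $\td$-distance $1$ of $[w,b]$. By (A), the remaining interval has bounded $\tg$-length. So Lemma \ref{guess} applies to $(M,\td)$ with $\sigma_{xy}=[x,y]$. Thus $\tg$ is hyperbolic, and $[x,y]$ is uniformly Hausdorff close to a $\tg$-geodesic.

Consequently $[x,y]$ is covered by at most $\td(x,y)+2$ balls of a fixed $\td$-radius. By \eqref{qh}, the part of a $g$-geodesic inside one such ball has bounded $\tg$-length. Hence the $\tg$-length of $[x,y]$ is at most $C\td(x,y)+C$.

\emph{Proof of {\rm(iii)}.} By (ii), each $g$-ray from $o$ converges to a point of the Gromov boundary. This extends the identity to $\bM$. The extension is continuous, because two segments or rays from $o$ that pass within $\td$-distance $1$ of a point $z$ have endpoints with
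\begin{equation}\label{product}
(\xi|\xi')_o\ge\td(o,z)-C.
\end{equation}
Its image is compact and dense, so it is onto.

It remains to prove injectivity. Let $\gamma\ne\gamma'$ be rays from $o$. If they are opposite, they form a quasigeodesic and have distinct limits. Otherwise consider $h(t)=d(\gamma(t),\gamma'(T))$. The number $h'(0)\in(-1,1)$ does not depend on $T$. By (A) there is $t_0$, independent of $T$, with $h'(t_0)\ge1-\ve_0^2/2$. By (B), the segment $[\gamma(T),\gamma'(T)]$ passes within $\td$-distance $1$ of $\gamma(t_0)$ for all $T>t_0$. So $(\gamma(T)|\gamma'(T))_o$ stays bounded, and the limits are distinct.

\emph{Proof of {\rm(iv)}.} Put $\kappa=\Delta r$. By Lemma \ref{riccati}, the $n-1\ge2$ non-zero eigenvalues of $\Hess r$ have ratios at most $C_K$. The Riccati equation and $\mathrm{Ric}\le0$ therefore give
$$\dv(\kappa\nabla r)\ge\kappa^2-\abs{\Hess r}^2\ge c\kappa^2.$$
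Multiply by $\varphi^2$ and integrate by parts. There is no contribution from $o$, since $n\ge3$. We obtain
\begin{equation}\label{hardy1}
\int_M\kappa^2\varphi^2\le C\int_M\abs{\nabla\varphi}^2.
\end{equation}

Fix $y$, and write $\ell=\ell(y)$, $B=B(y,\ell/24)$ and $B'=B(y,\ell/2)$. For a unit vector $v$ based in $B$ with $\abs{\ang{v,\nabla r}}\le1/2$, Lemma \ref{gain} with $\ve=1/25$ gives
$$\int_0^{\ell/24}\kappa(\exp tv)\,dt\ge c.$$
Such vectors form a fixed proportion of the unit vectors over $B$. As the geodesic flow preserves the Liouville measure, integration over $v$ yields $\int_{2B}\kappa\ge c\ell^{n-1}$.

By (i), $B'$ has volume at most $C\ell^n$, and the weak Poincar\'e inequalities in $L^1$ and $L^2$ hold for the pair $3B\subset B'$. Let $\bar\varphi$ be the mean of $\varphi$ on $3B$. Let $\zeta$ be a cut-off function supported in $3B$, equal to $1$ on $2B$, with $\abs{\nabla\zeta}\le C/\ell$. Since $\kappa=\Delta r$ and $\abs{\nabla r}=1$,
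$$c\ell^{n-1}\abs{\bar\varphi}\le\int\zeta\kappa\abs\varphi+\int\big\lvert\nabla(\zeta\abs{\varphi-\bar\varphi})\big\rvert\le C\int_{B'}\big(\kappa\abs\varphi+\abs{\nabla\varphi}\big).$$
By the Cauchy-Schwarz and Poincar\'e inequalities,
$$\ell^{-2}\int_B\varphi^2\le C\int_{B'}\big(\kappa^2\varphi^2+\abs{\nabla\varphi}^2\big).$$
Take a maximal disjoint family of balls $B(y,\ell(y)/100)$. The corresponding balls $B$ cover $M$, and by (i) the balls $B'$ have bounded overlap. Summing and using \eqref{hardy1} proves (iv).\qed

\section{Asymptotic Dirichlet problem and convexity at infinity}

Let $z\in M$ with $s=r(z)\ge\ell(o)$, so that $\ell(z)\le2s$. If $r(y)\ge s$, let $y_s$ be the point of $[o,y]$ at distance $s$ from $o$. The \emph{shadow} of $z$ is the open set
$$U_z=\{y\colon r(y)>s,\ d(y_s,z)<\ell(z)/2\}.$$
Its \emph{lateral boundary} is $\partial U_z\cap\{r>s\}$. Our barriers come from a nearly convex function that exceeds $r-s$ on the axis of the shadow but not on its lateral boundary.

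\begin{lem}\label{cap}
There are constants $c_1\in(0,1)$ and $C_1\ge2$, depending only on $n$ and $C_K$, with the following property. Let $z$ be as above, and write $\ell=\ell(z)$ and $t=r-s$. There is a $1$-Lipschitz function $F$ on $M$ such that
\begin{enumerate}
\item[(a)] $\abs{F-t}\le\ell$ on $\bar U_z$;
\item[(b)] $F\le t$ on the lateral boundary of $U_z$;
\item[(c)] $F(x)\ge t(x)+c_1\ell$ whenever $z\in[o,x]$ and $x\ne z$;
\item[(d)] where $F\ge C_1\ell$, the function $F$ is smooth, $\nabla F\ne0$, and
$$\Hess F\ge\frac{g-\nu\otimes\nu}{F}-\frac{C_1\ell}{F^2}\,g,\qquad\nu=\frac{\nabla F}{\abs{\nabla F}}.$$
\end{enumerate}
In particular, $\{F\le T\}$ is convex if $T\ge C_1\ell$.
\end{lem}

\begin{proof}
Let $Q=\{p\in\partial B(o,s)\colon d(p,z)=\ell/2\}$, a non-empty compact set, and let $d_Q$ be the distance to $Q$. Then $t\le d_Q\le t+\ell$ on $\bar U_z$, and $d_Q=t$ on the lateral boundary.

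Let $x$ be as in (c) and $p\in Q$. Let $\sigma$ be the unit speed geodesic from $z$ to $p$, and put $h=d_x\circ\sigma$. Since $r\circ\sigma$ is convex with equal values at its ends, $h'(0)=-(r\circ\sigma)'(0)\ge0$. Either $h'(0)\ge1/2$, or Lemma \ref{gain} with $\ve=1/4$ gives $h'(\ell/4)\ge c$. In both cases
$$d(x,p)\ge t(x)+3c_1\ell$$
for some $c_1=c_1(n,C_K)\in(0,1/4)$.

By Theorem \ref{structure}(i), $Q$ contains a $c_1\ell$-net $\{p_j\}$ with at most $N=N(n,C_K)$ points, where $N\ge2$. Put $d_j=d(p_j,\cdot)$ and
$$\lambda=\frac{\log N}{c_1\ell},\qquad F=-\frac1\lambda\log\sum_je^{-\lambda d_j}-c_1\ell.$$
Then $d_Q-2c_1\ell\le F\le d_Q$. This proves (a), (b) and (c), and also $\abs{F-d_z}\le\ell$.

With the weights $w_j=e^{-\lambda d_j}/\sum_ke^{-\lambda d_k}$ we have $\nabla F=\sum w_j\nabla d_j$ and
$$\Hess F=\sum_jw_j\Hess d_j-\lambda\sum_jw_j(\nabla d_j-\nabla F)\otimes(\nabla d_j-\nabla F).$$
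Since $\log_y$ is $1$-Lipschitz, $\abs{\nabla d_j-\nabla d_z}\le\ell/d_z$. So where $F/\ell$ is large, the vectors $\nabla d_j$, $\nabla F$ and $\nu$ differ by $O(\ell/F)$, and $d_j=F+O(\ell)$. The second sum therefore contributes $O(\lambda\ell^2/F^2)=O(\ell/F^2)$, and \eqref{hess} applied to the first gives (d).

Finally, suppose that $F$ has an interior maximum larger than $C_1\ell$ along a geodesic. The tangent vector there is orthogonal to $\nu$, so the second derivative is positive by (d). This is impossible, and the last claim follows.
\end{proof}

By Theorem \ref{structure}(iii) we may equip $\pinf M$ with a visual metric $d_\infty$ of $\tg$. For $f\in C(\pinf M)$ we denote by $\theta\in C(\bM\setminus\{o\})$ the extension of $f$ that is constant on rays from $o$.

\begin{lem}\label{select}
There is $\alpha_0\in(0,1)$ with the following property. Let $f$ be Lipschitz with respect to $d_\infty$, and let $D\ge2$. There are $R_1\ge1$ and $C_2$ such that, for every $x$ with $R=r(x)\ge R_1$, some point $z\in[o,x]$ with $s=r(z)\ge\ell(o)$ satisfies
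$$D\ell(z)\le R-s,\qquad\osc_{\bar U_z}\theta\le C_2\,\ell(z)R^{-1-\alpha_0}.$$
\end{lem}

\begin{proof}
Let $\gamma$ parametrize $[o,x]$ by arc length, and let $L(s)$ be the $\tg$-length of $\gamma|[0,s]$. Every ray from $o$ that meets $\bar U_{\gamma(s)}$ passes within $\td$-distance $1$ of $\gamma(s)$. By \eqref{product} and Theorem \ref{structure}(ii), the oscillation of $\theta$ on $\bar U_{\gamma(s)}$ is at most $Ce^{-\alpha_0L(s)}$ for some $\alpha_0\in(0,1)$. We have $L'=1/\ell(\gamma)$ and $L(s)\ge\log(1+s/\ell(o))$. Hence
$$\int_{R/8D}^{R/4D}\frac{e^{-\alpha_0L(s)}}{\ell(\gamma(s))}\,ds\le\frac{e^{-\alpha_0L(R/8D)}}{\alpha_0}\le CR^{-\alpha_0}.$$
So the integrand is at most $CR^{-1-\alpha_0}$ for some $s\in[R/8D,R/4D]$. Take $z=\gamma(s)$. If $R\ge8D\ell(o)$, then $s\ge\ell(o)$ and $D\ell(z)\le2Ds\le R/2\le R-s$.
\end{proof}

\subsection{Solving the asymptotic Dirichlet problem with Lipschitz boundary data}

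\begin{lem}\label{lipsol}
Let $f$ be Lipschitz with respect to $d_\infty$. Each of the equations in Section \ref{equations} has a solution $u\in C(\bM)$ with $u|\pinf M=f$.
\end{lem}

\begin{proof}
Fix $\beta>0$ with $\mu_0(1+\beta)<n-1$, and put $\alpha=\min\{\alpha_0,\beta/2\}$. Let $u_k$ be the solution in $B(o,k)$ with boundary values $\theta$, so that $\min f\le u_k\le\max f$. We claim that
\begin{equation}\label{decay}
\abs{u_k-\theta}\le\Lambda r^{-\alpha}
\end{equation}
with $\Lambda$ independent of $k$. A locally uniform limit of a subsequence of $(u_k)$ is then the required solution. By symmetry it suffices to bound $u_k-\theta$ from above.

Below we choose $D$ large in terms of $n,C_K,\mu_0,\alpha$ and $\beta$. This fixes $R_1$ and $C_2$ in Lemma \ref{select}. We then choose $\Lambda\ge R_1^\alpha\osc f$ large. Suppose that
$$m=\max\,(u_k-\theta-\Lambda r^{-\alpha})>0.$$
The maximum is attained at a point $x$ with $R=r(x)\in[R_1,k)$. Take $z$ from Lemma \ref{select} and $F$ from Lemma \ref{cap}. Write $\ell=\ell(z)$, $t=r-s$, $T=R-s\ge D\ell$ and $\delta=\osc_{\bar U_z}\theta$. For $\tau>0$ define
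$$\psi(\tau)=\Lambda(s+\tau)^{-\alpha},\qquad\chi(\tau)=\psi(T)+\frac{\omega T}{\beta}\big((\tau/T)^{-\beta}-1\big),$$
where $\omega=\abs{\psi'(T)}=\alpha\Lambda R^{-1-\alpha}$. Then $\chi(T)=\psi(T)$ and
$$\chi'(\tau)=-\omega\Big(\frac\tau T\Big)^{-1-\beta},\qquad\psi'(\tau)=-\omega\Big(\frac{s+\tau}{s+T}\Big)^{-1-\alpha}.$$
The quotient $(s+\tau)/(s+T)$ lies between $\tau/T$ and $1$, and $\beta>\alpha$. Integrating from $T$, we obtain
\begin{equation}\label{gap}
\chi\ge\psi>0,\qquad\chi(\tau)-\psi(\tau)\ge c_2\omega T\quad\text{for }\tau\in\{T/2,2T\},
\end{equation}
with $c_2=c_2(\alpha,\beta)>0$. Consider
$$v=m+\theta(x)+\delta+\chi(F)\quad\text{in}\quad\Omega=U_z\cap B(o,k)\cap\{T/2<t<2T\}.$$

In $\Omega$ we have $F\ge(D/2-1)\ell$. Also $\abs{\nabla F}\le1$ and $\chi''(\tau)=(1+\beta)\abs{\chi'(\tau)}/\tau$. By Lemma \ref{cap}(d), the left side of \eqref{super} is at most
$$\frac{\abs{\chi'(F)}}F\Big(\mu_0(1+\beta)-(n-1)+\frac{2nC_1\ell}F\Big).$$
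This is negative if $D$ is large, so $v$ is a supersolution.

Next we check that $v\ge u_k$ on $\partial\Omega$. On $\partial B(o,k)$ we have $v\ge\theta=u_k$. On the lateral boundary, $\chi(F)\ge\chi(t)\ge\psi(t)$ by Lemma \ref{cap}(b). Where $t\in\{T/2,2T\}$, Lemma \ref{cap}(a) and \eqref{gap} give
$$\chi(F)\ge\chi(t+\ell)\ge\chi(t)-2^{1+\beta}\omega\ell\ge\psi(t),$$
provided that $c_2D\ge2^{1+\beta}$. So on these last two parts $v\ge m+\theta+\Lambda r^{-\alpha}\ge u_k$.

By the comparison principle and Lemma \ref{cap}(c),
$$m+\theta(x)+\chi(T)=u_k(x)\le v(x)\le m+\theta(x)+\delta+\chi(T+c_1\ell).$$
Hence $\delta\ge2^{-1-\beta}c_1\alpha\Lambda\,\ell R^{-1-\alpha}$. For large $\Lambda$ this contradicts the bound $\delta\le C_2\ell R^{-1-\alpha}$ from Lemma \ref{select}. This proves \eqref{decay}.
\end{proof}

\subsection{Proof of the main theorem}

(a) Let $f\in C(\pinf M)$, and choose $d_\infty$-Lipschitz functions $f_j\to f$ uniformly. Let $u,v\in C(\bM)$ be any two solutions, and let $c>\max_{\pinf M}(u-v)$. The set $\{u-v>c\}$ is relatively compact in $M$, hence empty by the comparison principle. Thus
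$$\max_{\bM}\abs{u-v}=\max_{\pinf M}\abs{u-v}.$$
This gives uniqueness. It also shows that the solutions with data $f_j$, provided by Lemma \ref{lipsol}, converge uniformly on $\bM$. Their limit is a solution with boundary values $f$.

\smallskip
(b) Let $A\subset\pinf M$ be closed and non-empty, let $\mathcal C$ be the union of the rays from $o$ to $A$, and put $f=d_\infty(\cdot,A)$ and $\alpha=\alpha_0$. Let $H$ be the closed convex hull of $\mathcal C\cap\bar B(o,k)$, which is compact. It suffices to show that
\begin{equation}\label{hull}
\theta\le\Lambda r^{-\alpha}\quad\text{on }H\setminus\{o\}
\end{equation}
with $\Lambda$ independent of $k$. Indeed, \eqref{hull} then holds on the closed convex hull of $\mathcal C$, so $f$ vanishes at its limit points in $\pinf M$.

Use Lemma \ref{select} with $D=C_1$, and let $\Lambda\ge R_1^\alpha\max f$ be large. If \eqref{hull} fails, then $\theta-\Lambda r^{-\alpha}$ has a positive maximum on $H\setminus\{o\}$ at a point $x$ with $R=r(x)\ge R_1$. Take $z$ and $F$ from Lemmas \ref{select} and \ref{cap}, and put $\ell=\ell(z)$. For $y\in H\cap\bar U_z$ maximality gives
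$$\Lambda\big(R^{-\alpha}-r(y)^{-\alpha}\big)\le\theta(x)-\theta(y)\le C_2\ell R^{-1-\alpha}.$$
Since $\ell\le R$, for large $\Lambda$ this implies $r(y)\le R+c_1\ell/2$. Likewise $\theta\ge\Lambda R^{-\alpha}-C_2R^{-\alpha}>0$ on $U_z$, so $U_z$ does not meet $\mathcal C$.

Put $T=R-s+c_1\ell/2\ge C_1\ell$. Then $F\le T$ on $H\cap\partial U_z$. This follows from Lemma \ref{cap}(b) on the lateral boundary and from Lemma \ref{cap}(a) where $r=s$. Consider
$$H'=H\setminus\big(U_z\cap\{F>T\}\big).$$
This set is closed and contains $\mathcal C\cap\bar B(o,k)$. By Lemma \ref{cap}(c) it does not contain $x$.

The set $H'$ is also convex. Suppose that a segment with endpoints in $H'$ meets $U_z\cap\{F>T\}$. A component of the intersection has its endpoints in $H\cap\partial U_z$ or in $\{F=T\}$, so $F\le T$ at both endpoints. This is impossible, since $\{F\le T\}$ is convex. Thus $H'$ contradicts the minimality of $H$, and \eqref{hull} follows.

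\smallskip
(c) In terms of $\tg$,
$$L:=\ell^2\Delta=\Delta_{\tg}+(n-2)\,\tg\big(\nabla^{\tg}\log\ell,\nabla^{\tg}\,\cdot\,\big).$$
The drift is bounded, because $\abs{\nabla^{\tg}\log\ell}_{\tg}=\abs{\nabla\ell}\le1$. By Theorem \ref{structure}(i) and \eqref{qh}, the $\tg$-balls of radius $1/3$ admit uniformly bi-Lipschitz charts. By Theorem \ref{structure}(iv) and \cite[Theorem 1]{FCS}, there are $\ve>0$ and a positive function $w$ with $\Delta w+\ve\ell^{-2}w=0$, that is, $(L+\ve)w=0$.

Hence Theorem \ref{ancona} applies to $L$ on $(M,\tg)$. The Green functions of $L$ and $\Delta$ differ by a factor depending only on the pole, so the two operators have the same Martin kernels. By Theorem \ref{structure}(iii), the Martin compactification is $\bM$, and all its boundary points are minimal.\qed

\begin{thebibliography}{99}

\bibitem{Anc87} A. Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. 125 (1987), 495--536.

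\bibitem{Anc90} A. Ancona, \emph{Th\'eorie du potentiel sur les graphes et les vari\'et\'es}, in Lecture Notes in Math. 1427, Springer, 1990, 1--112.

\bibitem{Anc94} A. Ancona, \emph{Convexity at infinity and Brownian motion on manifolds with unbounded negative curvature}, Rev. Mat. Iberoam. 10 (1994), 189--220.

\bibitem{And} M. T. Anderson, \emph{The Dirichlet problem at infinity for manifolds of negative curvature}, J. Differential Geom. 18 (1983), 701--721.

\bibitem{AS} M. T. Anderson and R. Schoen, \emph{Positive harmonic functions on complete manifolds of negative curvature}, Ann. of Math. 121 (1985), 429--461.

\bibitem{AFLR} D. Azagra, J. Ferrera, F. L\'opez-Mesas and Y. Rangel, \emph{Smooth approximation of Lipschitz functions on Riemannian manifolds}, J. Math. Anal. Appl. 326 (2007), 1370--1378.

\bibitem{BHK} M. Bonk, J. Heinonen and P. Koskela, \emph{Uniformizing Gromov hyperbolic spaces}, Ast\'erisque 270 (2001).

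\bibitem{Bor1} A. Borb\'ely, \emph{A note on the Dirichlet problem at infinity for manifolds of negative curvature}, Proc. Amer. Math. Soc. 114 (1992), 865--872.

\bibitem{Bor2} A. Borb\'ely, \emph{The nonsolvability of the Dirichlet problem on negatively curved manifolds}, Differential Geom. Appl. 8 (1998), 217--237.

\bibitem{Bow} B. H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014), 269--280.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BBI} D. Burago, Yu. Burago and S. Ivanov, \emph{A course in metric geometry}, Amer. Math. Soc., 2001.

\bibitem{CHH} J.-B. Casteras, E. Heinonen and I. Holopainen, \emph{Solvability of minimal graph equation under pointwise pinching condition for sectional curvatures}, arXiv:1504.05378.

\bibitem{CHR1} J.-B. Casteras, I. Holopainen and J. B. Ripoll, \emph{On the asymptotic Dirichlet problem for the minimal hypersurface equation in a Hadamard manifold}, arXiv:1311.5693.

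\bibitem{CHR2} J.-B. Casteras, I. Holopainen and J. B. Ripoll, \emph{Asymptotic Dirichlet problem for $\mathcal A$-harmonic and minimal graph equations in Cartan-Hadamard manifolds}, arXiv:1501.05249.

\bibitem{CHR3} J.-B. Casteras, I. Holopainen and J. B. Ripoll, \emph{Convexity at infinity in Cartan-Hadamard manifolds and applications to the asymptotic Dirichlet and Plateau problems}, Math. Z. 290 (2018), 221--250.

\bibitem{Cheng} S. Y. Cheng, \emph{The Dirichlet problem at infinity for non-positively curved manifolds}, Comm. Anal. Geom. 1 (1993), 101--112.

\bibitem{Choi} H. I. Choi, \emph{Asymptotic Dirichlet problems for harmonic functions on Riemannian manifolds}, Trans. Amer. Math. Soc. 281 (1984), 691--716.

\bibitem{EO} P. Eberlein and B. O'Neill, \emph{Visibility manifolds}, Pacific J. Math. 46 (1973), 45--109.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

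\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford Univ. Press, 1993.

\bibitem{HR} I. Holopainen and J. B. Ripoll, \emph{Nonsolvability of the asymptotic Dirichlet problems for some quasilinear elliptic PDEs on Hadamard manifolds}, arXiv:1312.6285.

\bibitem{HV} I. Holopainen and A. V\"ah\"akangas, \emph{Asymptotic Dirichlet problem on negatively curved spaces}, J. Anal. 15 (2007), 63--110.

\bibitem{Hsu} E. P. Hsu, \emph{Brownian motion and Dirichlet problems at infinity}, Ann. Probab. 31 (2003), 1305--1319.

\bibitem{Ji} R. Ji, \emph{The asymptotic Dirichlet problems on manifolds with unbounded negative curvature}, arXiv:1401.2476.

\bibitem{LN} A. Lytchak and K. Nagano, \emph{Geodesically complete spaces with an upper curvature bound}, Geom. Funct. Anal. 29 (2019), 295--342.

\bibitem{Neel} R. W. Neel, \emph{Geometric and Martin boundaries of a Cartan-Hadamard surface}, arXiv:1910.04719.

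\bibitem{RT} J. B. Ripoll and M. Telichevesky, \emph{Regularity at infinity of Hadamard manifolds with respect to some elliptic operators and applications to asymptotic Dirichlet problems}, Trans. Amer. Math. Soc. 367 (2015), 1523--1541.

\bibitem{Spr} J. Spruck, \emph{Interior gradient estimates and existence theorems for constant mean curvature graphs in $M^n\times\R$}, Pure Appl. Math. Q. 3 (2007), 785--800.

\bibitem{Sul} D. Sullivan, \emph{The Dirichlet problem at infinity for a negatively curved manifold}, J. Differential Geom. 18 (1983), 723--732.

\bibitem{Vah} A. V\"ah\"akangas, \emph{Dirichlet problem at infinity for $\mathcal A$-harmonic functions}, Potential Anal. 27 (2007), 27--44.

\end{thebibliography}

\end{document}
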